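\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmC}{Completeness Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\Vc{\mathcal{V}}
\def\Dc{\mathcal{D}}
\def\Kc{\mathcal{K}}
\def\Pc{\mathcal{P}}
\def\mf{\mathfrak m}
\def\bb{\mathfrak b}
\def\ee{\mathbf e}
\def\0{\varnothing}
\def\sm{\setminus}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\Vol{{\rm Vol}}
\def\MV{{\rm MV}}
\def\conv{{\rm conv}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Higher coconvex Aleksandrov--Fenchel inequalities]
{Higher Aleksandrov--Fenchel inequalities for coconvex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the coconvex Aleksandrov--Fenchel inequality of Khovanskii and
Timorin is the quadratic member of a family of sharp inequalities, one in each
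degree from two to the dimension. The higher members are not formal consequences
of the quadratic one, and the family is a complete system of inequalities for
the mixed covolumes occurring in it. The same inequalities hold for mixed
multiplicities in every Noetherian local ring and, reversed, for mixed volumes
of convex bodies.
\end{abstract}
\maketitle

\section{Introduction}
Our point of departure is the classical Aleksandrov--Fenchel inequality.
Write $\MV$ for the mixed volume in $\R^d$, $d\ge 2$, normalized by
$\MV(K,\dots,K)=\Vol(K)$. If $K$, $L$ are convex bodies and $\Pc$ is a list
of $d-2$ further convex bodies, then
$$
\MV(K,L,\Pc)^2\ge \MV(K,K,\Pc)\,\MV(L,L,\Pc).
$$

Fix a closed convex cone $C\subset\R^d$ with apex $0$ that has interior points
and contains no line. By a \emph{coconvex body} we mean a nonempty bounded set
$A=C\sm K$, where $K\subset C$ is closed and convex. For $A=C\sm K$ and
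$A'=C\sm K'$, put
$$
A\oplus A'=C\sm(K+K'),\qquad A\wedge A'=C\sm\conv(K\cup K').
$$
Thus $A\wedge A'$ is the largest coconvex body contained in both $A$ and $A'$.
The volume of $\lambda_1A_1\oplus\dots\oplus\lambda_sA_s$ is a homogeneous
polynomial of degree $d$ in $\lambda_i>0$ \cite{KT}. Its polarization
$V(A_1,\dots,A_d)$ is called the \emph{mixed covolume}. It is symmetric,
multilinear, positive, and increasing under inclusion. We write $A[p]$ for
$p$ copies of $A$ in a list of arguments.

Khovanskii and Timorin \cite{KT} proved that, for any list $\Dc$ of $d-2$ coconvex
bodies, the form $V(\cdot,\cdot,\Dc)$ is non-negative on formal linear
combinations of coconvex bodies. Equivalently,
$$
V(A,B,\Dc)^2\le V(A,A,\Dc)\,V(B,B,\Dc).\eqno{(KT)}
$$

We replace the body $A$ by any number of different bodies.
Let $1\le k\le d-1$ and $n=k+1$. Take coconvex bodies $A_1,\dots,A_k$, $B$ and a
list $\Dc$ of $d-n$ coconvex \emph{reference bodies}. Set
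$$
\langle X_1,\dots,X_n\rangle=V(X_1,\dots,X_n,\Dc),
$$
$$
\Lambda(X)=\langle A_1,\dots,A_k,X\rangle,\qquad v(X)=\langle X[n]\rangle .
$$

\begin{thmM}
For arbitrary coconvex bodies as above,
$$
\Lambda(B)^{n}\le v(B)\,\Lambda(A_1)\cdots\Lambda(A_k).\eqno{(M)}
$$
Moreover, with $B_0=B\wedge A_1\wedge\dots\wedge A_k$, we have
$$
v(B)-n\Lambda(B)+\sum_{i=1}^k\Lambda(A_i)\ge
k^{-n}\left(v(B)^{\frac1n}-v(B_0)^{\frac1n}\right)^n.\eqno{(R)}
$$
Equality holds in $(M)$ if and only if, after suitable dilations of the $A_i$,
$$
v(B_0)=v(B)=\Lambda(A_1)=\dots=\Lambda(A_k).
$$
\end{thmM}

For $k=1$, inequality $(M)$ is $(KT)$. When $A_1=\dots=A_k$, it follows from
$(KT)$ in the usual way. In general it does not: for every $k\ge2$ we exhibit
a polynomial that obeys $(KT)$ for all positive combinations of the variables
and violates $(M)$.

The equality criterion says that all equality cases come from monotonicity.
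For $k=d-1$, it says that, after dilations, every $A_i$ contains $B$ and
$\Lambda(A_i)=\Vol(B)$.

The next result shows that the mixed covolumes in $(M)$ obey no other
inequalities. Given $A_1,\dots,A_{d-1}$ and $B$, put
$$
a_i=V(A_1,\dots,A_{d-1},A_i),\qquad
b_S=V\bigl(B[|S|+1],(A_j)_{j\notin S}\bigr)
$$
for $1\le i\le d-1$ and $S\subset\{1,\dots,d-1\}$.

\begin{thmC}
Let $C$ be the positive orthant. A collection of positive numbers $(a_i,b_S)$
is a limit of collections obtained in this way if and only if
$$
b_\0^{\,|S|+1}\le b_S\prod_{i\in S}a_i\qquad\text{for all }S\ne\0 .
$$
\end{thmC}

Inequality $(KT)$ was motivated by the inequality of Teissier \cite{Te} and
Rees--Sharp \cite{RS} for mixed multiplicities, see \cite{KK}.
We deduce the Main Theorem from the following extension of that inequality.

\begin{thmA}
Let $(R,\mf)$ be a Noetherian local ring of dimension $d\ge n$. Let
$I_1,\dots,I_k$, $J$ and $d-n$ reference ideals be $\mf$-primary.
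Define $\langle\cdots\rangle$, $\Lambda$, $v$ as above, with mixed multiplicities
in place of mixed covolumes and $I_i$ in place of $A_i$. Then
$\Lambda(J)^n\le v(J)\prod_i\Lambda(I_i)$. Moreover,
$$
v(J)-n\Lambda(J)+\sum_{i=1}^k\Lambda(I_i)\ge
\frac{\bigl(v(J)-\langle J[k],J+I_1\rangle\bigr)^n}{v(J)^k}.\eqno{(E)}
$$
\end{thmA}

The same method extends the classical inequality, which is the case $k=1$
of the next statement.

\begin{thmB}
Let $K_1,\dots,K_k$, $L$ be convex bodies in $\R^d$, and let $\Pc$ be a list
of $d-n$ convex bodies. Then
$$
\MV(K_1,\dots,K_k,L,\Pc)^n\ge
\MV(L[n],\Pc)\prod_{i=1}^k\MV(K_1,\dots,K_k,K_i,\Pc).
$$
\end{thmB}

Fillastre \cite{Fi} proved $(KT)$ for Fuchsian convex bodies, and Schneider
\cite{Sch} extended the coconvex theory to unbounded sets of finite volume.
Our proofs count functions according to their orders of vanishing along a flag.
This idea comes from the theory of Newton--Okounkov bodies \cite{KK2,LM}.
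Jiang and Li \cite{JL} used that theory for the reverse Khovanskii--Teissier
inequality. Other inequalities for mixed volumes beyond the classical one were
recently found by Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} and by Zeng \cite{Ze}.
The case $d=3$, $k=2$ of Theorem B also follows by applying the Aleksandrov--Fenchel
and Minkowski inequalities to the mixed body of $K_1$ and $K_2$, studied by
Lutwak \cite{Lu}. We do not claim that case as new.

Here are three special forms of the Main Theorem.

\noindent\emph{Cubic inequality:} with any $d-3$ reference bodies,
$$
\langle A_1,A_2,B\rangle^3\le
\langle A_1,A_1,A_2\rangle\,\langle A_1,A_2,A_2\rangle\,\langle B,B,B\rangle .
$$
For homothetic bodies, the left-hand side of $(R)$ is then a multiple of
$z^3+x^2y+xy^2-3xyz$, which is Motzkin's form in the squares of its variables.

\noindent\emph{Mixed reversed Minkowski inequality:}
$$
V(A_1,\dots,A_{d-1},B)^d\le\Vol(B)\prod_{i=1}^{d-1}V(A_1,\dots,A_{d-1},A_i).
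$$

\noindent\emph{Inequality of means with one virtual argument:}
let $\beta=(\Vc,\Omega,g)$ be a linear family of coconvex bodies in the sense
of \cite{KT}, with volume polynomial $\Vol_\beta$ and marked points
$p_1,\dots,p_{d-n}$. Let $v_1,\dots,v_k\in\Omega$, and let $u\in\Vc$ be any vector
for which $w=(v_1+\dots+v_k+u)/n$ lies in $\Omega$. Then, with $L$ denoting
directional derivatives,
$$
\left(L_w^{\,n}-L_{v_1}\cdots L_{v_k}L_u\right)L_{p_1}\cdots L_{p_{d-n}}\Vol_\beta\ge0 .
$$
For $k=1$ the operator in parentheses is $L_{w-v_1}^2$. Since $\Omega$ is open,
we recover the Main Theorem of \cite{KT}.

One could hope that the function
$\alpha\mapsto\log V(X_1[\alpha_1],\dots,X_s[\alpha_s])$ always extends from
lattice points to a convex function on the simplex. This would contain $(M)$.
We show in Section 3 that it is false in every dimension $d\ge4$.
We have not decided it for $d=3$: we do not know whether
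$V(X,Y,Z)^3\le V(X,X,Y)\,V(Y,Y,Z)\,V(Z,Z,X)$ always holds.

\section{Proof of the Main Theorem}
We first prove Theorem A and then pass from ideals to bodies.

Let $(R,\mf)$ be a Noetherian local ring of dimension $r\ge1$. Passing to
$R[X]_{\mf R[X]}$ changes no lengths, so we assume that the residue field is infinite.
Fix a list $P_1,\dots,P_s$ of $\mf$-primary ideals, and write
$P^c=P_1^{c_1}\cdots P_s^{c_s}$. We call $c$ \emph{large} if all its coordinates
are large, and we denote the standard basis vectors by $\ee_i$.
For large $c$, the length $\ell(R/P^c)$ is a polynomial of degree $r$.
The mixed multiplicity $e_R$ is $r!$ times the polarization of its top degree part.

We use a lemma of Rees \cite[Lemma 1.2]{Re}: for each $i$ there is an element
$f\in P_i$, lying in no associated prime of $R$ other than $\mf$, such that
$$
fR\cap P^c=fP^{c-\ee_i}\qquad\text{for all large }c.\eqno{(G)}
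$$
Call such an element \emph{general} in $P_i$. The ring $\ol R=R/fR$ has dimension
$r-1$, and the ideal $(0:f)$ has finite length. For every ideal $\mathfrak a$ of
finite colength, multiplication by $f$ gives
$$
\ell(R/\mathfrak a)=\ell\bigl(R/(\mathfrak a:f)\bigr)+\ell(\ol R/\mathfrak a\ol R).
\eqno{(X)}
$$
For large $c$, we have $(P^c:f)=P^{c-\ee_i}\oplus(0:f)$ by $(G)$. Hence
$$
\ell(\ol R/P^c\ol R)=\ell(R/P^c)-\ell(R/P^{c-\ee_i})+\ell(0:f).
$$
If $r\ge2$, comparison of top degree parts gives the Risler--Teissier formula
$$
e_{\ol R}(P_{j_2},\dots,P_{j_r})=e_R(P_i,P_{j_2},\dots,P_{j_r}).\eqno{(T)}
$$

We will need a substitute for $P^a$ when some exponents are negative.
For $a\in\Z^s$, put
$$
\bb_R(a)=\{g\in R\mid gP^c\subset P^{a+c}\text{ for all large }c\},\qquad
\lambda_R(a)=\ell\bigl(R/\bb_R(a)\bigr).
$$
If the defining inclusion holds for one $c$, then it holds for all greater $c$.
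The ideal $\bb_R(a)$ contains $P^{\max(a,0)}$, so $\lambda_R(a)$ is finite.
We claim that, for $f$ general in $P_i$ and all $a\in\Z^s$,
$$
\lambda_R(a)\ge\lambda_R(a-\ee_i)+\lambda_{\ol R}(a).\eqno{(L)}
$$
Indeed, suppose that $fg\in\bb_R(a)$. By $(G)$, for large $c$ we have
$fgP^c\subset fP^{a+c-\ee_i}$, that is, $gP^c\subset P^{a+c-\ee_i}+(0:f)$.
Multiplying by a product $P^{c'}$ that annihilates $(0:f)$, we obtain
$g\in\bb_R(a-\ee_i)$. Thus $(\bb_R(a):f)\subset\bb_R(a-\ee_i)$.
Clearly also $\bb_R(a)\ol R\subset\bb_{\ol R}(a)$. Now $(L)$ follows from $(X)$.

Next we claim that, if $r=1$, there is a constant $\delta$ such that
$$
\lambda_R(a)\ge\sum_j a_j\,e_R(P_j)-\delta\qquad\text{for all }a\in\Z^s.\eqno{(C)}
$$
Choose $f_j$ general in $P_j$ for each $j$, and write $f^c=\prod_j f_j^{c_j}$.
The rings $R/f_jR$ are Artinian, so $(G)$ reads $P^{c+\ee_j}=f_jP^c$ for all $j$
and all $c$ beyond some $c^0$. For such $c$, the module $P^c/f^cR$ is a quotient
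of $P^{c^0}/f^{c^0}R$. Let $\delta$ be the length of the latter module, which is finite.

Fix $a$ and put $\bb=\bb_R(a)$. Since $\bb$ is finitely generated,
$f^c\bb\subset\bb P^c\subset P^{a+c}$ for large $c$. Therefore
\begin{align*}
\ell(R/P^{a+c})-\ell(R/P^c)&\le\ell(P^c/f^c\bb)\\
&=\ell(P^c/f^cR)+\ell(f^cR/f^c\bb)\le\delta+\lambda_R(a).
\end{align*}
For large $c$ the left-hand side equals $\sum_j a_je_R(P_j)$, which proves $(C)$.

Now let $r=n=k+1$, and fix indices $i_1,\dots,i_k$, not necessarily distinct. Put
$$
\gamma_j=e_R(P_{i_1},\dots,P_{i_k},P_j).
$$
Let $R_0=R$, and let $R_q$ be the quotient of $R_{q-1}$ by a general element of
$P_{i_q}R_{q-1}$. The ring $R_k$ has dimension one, and $e_{R_k}(P_j)=\gamma_j$
by $(T)$. Applying $(L)$ repeatedly, we get
$$
\lambda_{R_{q-1}}(a)\ge\lambda_{R_{q-1}}(a-m\ee_{i_q})+
\sum_{t=0}^{m-1}\lambda_{R_q}(a-t\ee_{i_q})
$$
for every $m\ge1$. Use this for $q=1,\dots,k$, discarding the first term on the
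right when $q\ge2$, and then apply $(C)$ to $R_k$. We obtain
$$
\lambda_R(a)\ge\lambda_R(a-m\ee_{i_1})+
\sum_{t\in\Theta}\Bigl(\sum_j a_j\gamma_j-\sum_{q=1}^k t_q\gamma_{i_q}-\delta\Bigr)
\eqno{(F)}
$$
for every finite set $\Theta\subset\Z^k_{\ge0}$ on which $t_1<m$.
The constant $\delta$ does not depend on $a$, $m$ or $\Theta$.

We can now prove $(E)$. By $(T)$, we may divide successively by general elements
of the reference ideals and so assume that $d=n$. Put $H=J+I_1$, and take the list
$I_1,\dots,I_k,J,H$, with basis vectors $\ee_1,\dots,\ee_k,\ee_J,\ee_H$.
Write $|t|=t_1+\dots+t_k$.

Apply $(F)$ with $i_q=q$, $a=m\ee_J$ and $\Theta=\{|t|<m\}$. This set has
$m^k/k!+O(m^{k-1})$ elements, and the sum of each coordinate over it is
$m^n/n!+O(m^k)$. Since $J^m\subset\bb_R(m\ee_J)$, we find that
$$
\ell(R/J^m)\ge\lambda_R(m\ee_J-m\ee_1)+
\frac{m^n}{n!}\Bigl(n\Lambda(J)-\sum_i\Lambda(I_i)\Bigr)+O(m^k).\eqno{(F_1)}
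$$

It remains to bound the first term on the right. If $gI_1^mP^c\subset J^mP^c$, then
$g(I_1^m+J^m)P^c\subset J^mP^c$. Since $(I_1^m+J^m)H^m=H^{2m}$, it follows that
$gH^{2m}P^c\subset J^mH^mP^c$. Thus
$$
\bb_R(m\ee_J-m\ee_1)\subset\bb_R(m\ee_J-m\ee_H).
$$
Put $\eta=v(J)-\langle J[k],H\rangle$, so that $0\le\eta\le v(J)$.
Apply $(F)$ again, now with all $P_{i_q}$ equal to $J$, with $a=m\ee_J-m\ee_H$,
and with $\Theta=\{|t|\,v(J)<m\eta\}$. This gives
$$
\lambda_R(m\ee_J-m\ee_1)\ge\sum_{t\in\Theta}\bigl(m\eta-|t|\,v(J)-\delta\bigr)
=\frac{m^n}{n!}\,\frac{\eta^n}{v(J)^k}+O(m^k).\eqno{(F_2)}
$$
As $\ell(R/J^m)=v(J)m^n/n!+O(m^k)$, inequalities $(F_1)$ and $(F_2)$ yield $(E)$.

The first inequality of Theorem A is unaffected if we replace the ideals by their
powers. Choose the powers so that $\Lambda(I_i)=\Lambda(J)$ for all $i$.
The inequality then says that $v(J)\ge\Lambda(J)$, and this follows from $(E)$.
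Theorem A is proved.

\medskip

We pass to coconvex bodies. Let $\Delta$ denote the left-hand side of $(R)$, and put
$\eta_i=v(B)-\langle B[k],B\wedge A_i\rangle\ge0$. We claim that
$$
\Delta\ge\eta_i^{\,n}/v(B)^k\qquad(1\le i\le k).\eqno{(E')}
$$

Suppose first that $C$ is a rational polyhedral cone and that the complements
of all the bodies are lattice polyhedra. Let $R$ be the localization of
$\mathbb C[C\cap\Z^d]$ at its monomial maximal ideal. Every such complement is the
Newton polyhedron of an $\mf$-primary monomial ideal, and the sum of ideals
corresponds to the operation $\wedge$. By the local Bernstein--Kushnirenko
theorem \cite[Theorem 10.6]{KK}, the mixed multiplicity of $\mf$-primary monomial
ideals is $d!$ times the mixed covolume of the complements of their Newton polyhedra.
Hence $(E')$ follows from $(E)$. By homogeneity, it holds for rational polyhedra too.

In general, choose a rational linear functional $\xi$ that is positive on $C\sm\{0\}$,
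scaled so that $\xi<1$ on all the bodies involved. Put $T=C\cap\{\xi\le1\}$ and
$F=C\cap\{\xi=1\}$. The truncation formula of \cite{KT} gives, after polarization,
$$
V(X_1,\dots,X_d)=\Vol(T)-\MV(T\sm X_1,\dots,T\sm X_d).\eqno{(V)}
$$
Exhaust the relative interior of $F$ by increasing rational polytopes $F_j$, and
let $C_j$ be the cone over $F_j$. For each body $X$, choose rational polytopes
$Q_j$ with $F_j\subset Q_j\subset(T\sm X)\cap C_j$ that converge to $T\sm X$ in
the Hausdorff metric. Then $C_j\sm(Q_j+C_j)$ is a $C_j$-coconvex body whose
truncated complement is $Q_j$. On truncated complements, $\wedge$ is the convex
hull of the union, which is a continuous operation. By $(V)$ and the continuity of
mixed volumes, $(E')$ passes to the limit.

Inequality $(M)$ is unaffected by dilations of the $A_i$, so we may arrange
that $\Lambda(A_i)=\Lambda(B)$ for all $i$. Then $(M)$ says that
$\Delta=v(B)-\Lambda(B)$ is non-negative, and this follows from $(E')$.

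To prove $(R)$, for which no normalization is assumed, associate with $X=C\sm K$
the function $h_X(\zeta)=\inf_K\zeta$ on the dual cone. This correspondence takes
$\oplus$ to the sum and $\wedge$ to the minimum, and $X\subset Y$ if and only if
$h_X\le h_Y$. We have
$$
h_B-h_{B_0}=\max_i\,(h_B-h_{B\wedge A_i})\le\sum_i(h_B-h_{B\wedge A_i}).
$$
Hence $\bigoplus_i(B\wedge A_i)\subset B_0\oplus(k-1)B$, where the last summand
is omitted if $k=1$. Monotonicity and $(E')$ give
$$
v(B)-\langle B[k],B_0\rangle\le\sum_i\eta_i\le k\,\Delta^{\frac1n}v(B)^{\frac kn}.
$$
On the other hand, $(M)$ applied to $B,\dots,B,B_0$ gives
$\langle B[k],B_0\rangle\le v(B)^{\frac kn}v(B_0)^{\frac1n}$.
These two inequalities imply $(R)$.

Finally, suppose that equality holds in $(M)$, and normalize so that
$\Lambda(A_i)=\Lambda(B)$. Then $v(B)=\Lambda(B)$ and $\Delta=0$, so $v(B_0)=v(B)$
by $(R)$. Conversely, suppose that $v(B_0)=v(B)=\Lambda(A_i)$ for all $i$.
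Monotonicity gives $\Lambda(B)\ge v(B_0)$, which forces equality in $(M)$.
\qed

\section{Proof of the Completeness Theorem}
In this section $C$ is the positive orthant. For a positive vector $q$, let
$\Sigma_q=\{x\in C\mid\sum x_i/q_i<1\}$, and put $\Sigma=\Sigma_{(1,\dots,1)}$.
We use the well-known formula
$$
d!\,V(\Sigma_q[p],\Sigma[d-p])=q_1\cdots q_p\qquad(q_1\le\dots\le q_d).\eqno{(S)}
$$
To check it, we may assume by continuity that the $q_i$ are distinct.
The bounded facets of the complement of $\Sigma\oplus s\Sigma_q$ are then
$$
\conv(\ee_j,\dots,\ee_d)+s\,\conv(q_1\ee_1,\dots,q_j\ee_j),\qquad 1\le j\le d.
$$
The pyramid with apex $0$ over the $j$th facet has volume
$$
\frac{(1+sq_j)\,s^{j-1}q_1\cdots q_{j-1}}{d\,(j-1)!\,(d-j)!}.
$$
Summing over $j$ and taking the coefficient of $s^p$, we get $(S)$.

The inequalities of the theorem are necessary, by $(M)$ applied to the bodies $A_i$
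with $i\in S$, the other $A_j$ serving as reference bodies.

For sufficiency, let $\Kc$ be the closure of the set of realizable collections
$(a_i,b_S)$. We claim that $\Kc$ is a convex cone. It is clearly invariant under
positive scaling. Given two tuples of bodies $(X_j)$ and $(Y_j)$, consider the tuple
$(X_j\oplus\phi_\eps Y_j)$, where $\phi_\eps$ is the volume preserving map
${\rm diag}(\eps,1,\dots,1,\eps^{-1})$. Expand a mixed covolume of this tuple by
multilinearity. We get the corresponding mixed covolumes of $(X_j)$ and of $(Y_j)$,
and some cross terms. By monotonicity, each cross term is at most a constant times
$V(\phi_\eps\Sigma[p],\Sigma[d-p])$ with $1\le p\le d-1$. By $(S)$, this equals
$\eps/d!$ for $\eps<1$. Letting $\eps\to0$ proves the claim.

Now take $A_i=zy_iA$ and $B=zA$, where $\Vol(A)=1$ and $z,y_i>0$. Then
$$
b_\0=z^d\prod_i y_i,\qquad a_i=b_\0\,y_i,\qquad b_S=b_\0\prod_{i\in S}y_i^{-1}.
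$$
Thus $\Kc$ contains every positive collection for which all our inequalities are
equalities.

Next, fix $S\ne\0$, and put $y_i=\eps$ for $i\in S$ and $y_i=\eps^{-1/2}$
for $i\notin S$. Choose $z$ so that $b_S=1$. As $\eps\to0$, all the other coordinates
tend to $0$. Hence $\Kc$ contains the coordinate vector corresponding to $b_S$.

A positive collection satisfying our inequalities is the sum of a collection
of the first kind and a non-negative combination of these coordinate vectors.
It therefore lies in $\Kc$.
\qed

\medskip

We now justify the two negative assertions of the Introduction.

\noindent\emph{Inequality $(M)$ is not a formal consequence of $(KT)$ for $k\ge2$.}
Let $d=n\ge3$, and consider multi-indices $\alpha\in\Z^n_{\ge0}$ with $|\alpha|=n$,
the last coordinate corresponding to $B$. The left-hand side of $(M)$ has the
multi-index $\mathbf 1=(1,\dots,1)$. The multi-indices on the right, namely $n\ee_n$
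and $\mathbf 1+\ee_i-\ee_n$ for $i\le k$, span a simplex $\Pi$ with barycenter
$\mathbf 1$. The only point of $\Pi$ at which one of the first $k$ coordinates
vanishes is $n\ee_n$. So, for $i\ne j$, at least one of the points
$\mathbf 1\pm(\ee_i-\ee_j)$ lies outside $\Pi$. Put
$$
\psi(\alpha)={\rm dist}(\alpha,\Pi)+\eps^2\sum_i\alpha_i^2+\eps\chi(\alpha),
$$
where $\chi$ is the indicator function of the point $\mathbf 1$. For small $\eps>0$,
the function $\psi$ is strictly convex along every lattice line with direction
$\ee_i-\ee_j$, and $\psi(\mathbf 1)$ exceeds the values of $\psi$ at the vertices of $\Pi$.

Consider the polynomial $\sum_\alpha N^{\psi(\alpha)}x^\alpha/\alpha!$ with $N$ large.
Its derivatives of order $n-2$ have Hessians $(N^{\psi(\alpha'+\ee_i+\ee_j)})_{i,j}$,
where $|\alpha'|=n-2$. After the diagonal of such a matrix is scaled to $1$, its other
entries are negative powers of $N$, so it is positive definite.
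Thus the polynomial satisfies $(KT)$ for all positive combinations of the variables.
By the choice of $\psi$, it violates $(M)$.

\noindent\emph{Full logarithmic convexity fails for $d\ge4$.}
Put $X=\Sigma$, $Y=\Sigma_{(1,1,2,\dots,2)}$ and $Z=X\oplus Y$, and take $d-4$ copies
of $X$ as reference bodies. By $(S)$, the numbers $d!\,\langle Y[p],X[4-p]\rangle$
for $p=0,\dots,4$ are $1,1,1,2,4$. Hence
$$
d!\,\langle X,Y,Z,Z\rangle=5,\qquad d!\,\langle X,X,Y,Y\rangle=1,\qquad
d!\,\langle Z,Z,Z,Z\rangle=23.
$$
The first multi-index is the midpoint of the other two, but $5^2>1\cdot23$.

\section{Proof of Theorem B}
The inequality is homogeneous in each body, and both sides are continuous.
So we may assume that all the bodies are lattice polytopes. They define nef divisors
on a common smooth complex projective toric variety $X$, and the intersection numbers
of these divisors are $d!$ times the mixed volumes \cite[Section 5.4]{Fu}.
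Nef divisors are limits of ample $\mathbb Q$-divisors. Hence it suffices to prove the
corresponding inequality for very ample divisors on $X$.

Denote by $H_1,\dots,H_k$, $G$ the divisors that replace $K_1,\dots,K_k$, $L$.
Intersecting general members of the reference linear systems, we obtain by Bertini's
theorem a smooth irreducible variety $Y_0$ of dimension $n$. Choose smooth irreducible
divisors $Y_i\subset Y_{i-1}$ in the restricted systems $|H_i|$, for $i=1,\dots,k$.
Then $Y_k$ is a curve. Put $a_i=H_i\cdot Y_k$ and $b=G\cdot Y_k$.

For any divisor $D$, filtering sections by their order of vanishing along $Y_i$ gives
$$
h^0(Y_{i-1},D)\le\sum_{t\ge0}h^0(Y_i,D-tH_i).
$$
On the curve $Y_k$ we have $h^0(D)\le\max(\deg D+1,0)$. Therefore
$$
h^0(Y_0,mG)\le\sum_{t\in\Z^k_{\ge0}}\max\Bigl(mb-\sum_it_ia_i+1,\,0\Bigr)
=\frac{m^n}{n!}\,\frac{b^n}{a_1\cdots a_k}+O(m^k).
$$
The left-hand side equals $(G^n\cdot Y_0)\,m^n/n!+O(m^k)$. It follows that
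$(G^n\cdot Y_0)\,a_1\cdots a_k\le b^n$, which is the required inequality.
\qed

\end{document}
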